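\documentclass[12pt,leqno]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\He}{{\bf H}}
\newcommand{\N}{{\bf N}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\z}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\ole}{\preceq}
\newcommand{\oge}{\succeq}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\kap}{cap}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf BERNSTEIN'S APPROXIMATION THEOREM ON CLOSED SUBSETS OF THE REAL LINE: NECESSARY AND SUFFICIENT CONDITIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
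\end{center}

\begin{abstract}
Andrievskii extended Bernstein's description of H\"older classes by entire functions of exponential type to closed sets whose gaps are bounded and satisfy a square summability condition. He measured smoothness in a distance defined by the Levin conformal mapping. Among regular relatively dense sets we find exactly those for which this description holds. The condition is geometric and slightly weaker than uniform perfectness. For moduli of smoothness of higher order it is uniform perfectness itself. With an intrinsic distance in place of Levin's, the description holds on every closed set on which the problem does not degenerate.
\end{abstract}

\section{Introduction and Main Results}

Let $E\subset\R$ be closed and unbounded, and let $J_j=(a_j,b_j)$ be its gaps, i.e., the components of $\R\setminus E$. We write $BC(E)$ for the space of bounded continuous functions $f:E\to\C$ with the supremum norm $\|f\|_E$, and $E_\si$ for the space of entire functions of exponential type at most $\si$. Set
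$$A_\si(f,E):=\inf_{g\in E_\si}\|f-g\|_E .$$
For $E=\R$ and $0<\al<1$, Bernstein's theorem (see \cite{tim}) says that
\begin{equation}\label{rate}
A_\si(f,E)=O(\si^{-\al})\quad\mbox{as }\si\to\infty
\end{equation}
holds exactly when $f\in BC(E)$ is H\"older continuous of order $\al$. Andrievskii \cite{and08} proved the same statement, with the Euclidean distance replaced by the distance $\rho_E$ defined below, under the assumptions
\begin{equation}\label{old}
\sup_j|J_j|<\infty,\qquad \sup_j\sum_{l\ne j}\left(\frac{|J_l|}{d(J_l,J_j)}\right)^2<\infty .
\end{equation}
Here $|\cdot|$ is length and $d(\cdot,\cdot)$ is Euclidean distance. Shirokov \cite{shi} and Silvanovich and Shirokov \cite{ss24}, \cite{ss25} studied the related problem of pointwise estimates for Euclidean H\"older classes on unions of segments commensurable with the adjacent gaps.

Our aim is to find the exact range of validity of Andrievskii's theorem, to treat all $\al>0$, and to describe the class (\ref{rate}) on the sets for which the theorem fails.

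We call $E$ a {\em Levin set} if there is a continuous function $M\ge0$ in $\C$ which vanishes on $E$, is harmonic in $\C\setminus E$, and satisfies
$$M(\ov z)=M(z),\qquad \lim_{y\to+\infty}M(iy)/y=1 .$$
Such sets are also known as regular Akhiezer--Levin sets. In the upper half-plane $\He$ we have $M=\Im\phi$, where $\phi$ is the Levin mapping \cite{lev89}. It maps $\He$ conformally onto $\He$ with vertical slits, is continuous in $\ov\He$, and takes $J_j$ to a slit of length $v_j:=\max_{J_j}M$. Following \cite{and08}, where the normalization differs by a constant factor, set
$$\rho_E(x_1,x_2)=\rho_E(x_2,x_1):=\diam\phi([x_1,x_2])\quad(x_1,x_2\in E,\ x_1\le x_2).$$
We say that $E$ is {\em relatively dense} if there is $L>0$ such that
\begin{equation}\label{dense}
\kap(E\cap[x,x+L])\ge1/L\quad(x\in\R),
\end{equation}
where $\kap$ is logarithmic capacity. A relatively dense set which is regular for the Dirichlet problem is a Levin set (Lemma \ref{ldense}).

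For $k\in\N$ and $\de>0$ define the modulus of smoothness
$$\om_k^*(f,\de):=\sup_{t\in E}\ \inf_{\deg P<k}\ \sup\{|f(x)-P(x)|:\,x\in E,\ \rho_E(x,t)\le\de\},$$
where $P$ is a polynomial. Up to a factor $2$, $\om_1^*$ is the modulus of continuity with respect to $\rho_E$ used in \cite{and08}. We compare (\ref{rate}) with the condition
\begin{equation}\label{smooth}
\om_k^*(f,\de)=O(\de^\al)\quad\mbox{as }\de\to+0 .
\end{equation}

Let $0<c<1$. A closed set $F\subset\R$ with at least two points is {\em $c$-uniformly perfect} if for any $x\in F$ and $0<r<\diam F$ there is $y\in F$ with $cr\le|x-y|\le r$. By a theorem of Pommerenke \cite{pom}, in this case
\begin{equation}\label{pomm}
\kap(F\cap[x-r,x+r])\ge c'r\quad(x\in F,\ 0<r<\diam F),
\end{equation}
where $c'>0$ depends only on $c$. We call $E$ {\em nearly uniformly perfect} if there is $c\in(0,1)$ such that for any two distinct points $x,y\in E$ one can find a $c$-uniformly perfect set $F\subset E$ with
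$$\diam F\ge c|x-y|,\qquad d(x,F)\le|x-y|/c .$$
A uniformly perfect set has this property, with $F=E$. Denote by ${\cal U}_1$ the class of nearly uniformly perfect sets and, for every $k\ge2$, by ${\cal U}_k$ the class of uniformly perfect sets. Our main result is the following.

\begin{thm}\label{th1}
Let $E$ be regular and relatively dense, $k\in\N$, and $0<\al<k$. Conditions (\ref{rate}) and (\ref{smooth}) are equivalent for all $f\in BC(E)$ if and only if $E\in{\cal U}_k$.
\end{thm}

\noindent{\bf Example 1.} By (\ref{pomm}) and Wiener's criterion, a uniformly perfect set with $\sup|J_j|<\infty$ is regular and relatively dense. For such a set the equivalence holds whenever $0<\al<k$. This covers all sets satisfying (\ref{old}). Indeed, if $x\in E$ and $E$ has no point $y$ with $cr\le|x-y|\le r$, then two gaps of length at least $(1-c)r$ are at distance at most $2cr$. It also covers the union of the integer translates of the Cantor ternary set, which has zero length and violates (\ref{old}).

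\medskip
\noindent{\bf Example 2.} Let $\ve_n:=10^{-|n|-1}$ and
$$E':=\bigcup_{n\in\Z}\big([4n,4n+1]\cup[4n+2,4n+2+\ve_n]\big).$$
This set is not uniformly perfect, but it is nearly uniformly perfect. If $x$ and $y$ lie in one component, take that component as $F$; otherwise take $F=\bigcup_n[4n,4n+1]$. Thus the equivalence holds for $k=1$ and fails for $k\ge2$.

\medskip
\noindent{\bf Example 3.} The set
$$E'':=E'\cup\bigcup_{n\in\Z}[4n+2+\sqrt{\ve_n},\,4n+2+\sqrt{\ve_n}+\ve_n]$$
is regular and relatively dense. The points $x=4n+2$ and $y=x+\sqrt{\ve_n}$ show that it is not nearly uniformly perfect. Hence the equivalence fails for all $k$ and $\al$.

\medskip
Theorem \ref{th1} rests on direct and inverse theorems which need no density assumption. By a {\em majorant of order $k$} we mean a positive nondecreasing function $\om$ on $(0,\infty)$ such that $\om(t\de)\le2t^k\om(\de)$ for $t\ge1$ and $\de>0$.

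\begin{thm}\label{th2}
Let $E\in{\cal U}_k$ be a Levin set and let $\om$ be a majorant of order $k$. If $f\in BC(E)$ and $\om_k^*(f,\de)\le\om(\de)$ for all $\de>0$, then
\begin{equation}\label{direct}
A_\si(f,E)\le C\om(1/\si)\quad(\si>0),
\end{equation}
where $C$ depends only on $k$ and on the constant $c$ in the definition of ${\cal U}_k$. Conversely, if on a Levin set $E$ this implication holds with some $C$ for one majorant $\om(\de)=\de^\al$, $0<\al\le k$, then $E\in{\cal U}_k$.
\end{thm}

The corresponding estimate in \cite{and08}, for $k=1$, has an additional term $\|f\|_E/\si$. Note that without relative density we prove necessity for the uniform estimate (\ref{direct}) only, and not for the asymptotic statement of Theorem \ref{th1}.

\begin{thm}\label{th3}
For any Levin set $E$, $f\in BC(E)$, and $k\in\N$,
\begin{equation}\label{inverse}
\om_k^*(f,\de)\le C\de^k\int_0^{1/\de}\si^{k-1}A_\si(f,E)\,d\si\quad(\de>0),
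\end{equation}
where $C$ depends only on $k$.
\end{thm}

We now turn to arbitrary $E$. Let
$$B_\si:=\{g\in E_\si:\,\|g\|_E\le1\},\qquad \Phi_\si(z):=\sup_{g\in B_\si}|g(z)| .$$
We call $E$ {\em nondegenerate} if $\Phi_\si(i)<\infty$ for all $\si>0$. Every closed set containing a Levin set is nondegenerate, by (\ref{bw}) below. For nondegenerate $E$ and $x,t\in E$ set
$$d_E(x,t):=\sup_{\si>0}\ \sup_{g\in B_\si}\frac{|g(x)-g(t)|}{\si},\qquad r_\si(t):=d(t,\{z:\,\Phi_\si(z)>2\}),$$
$$\Om_k(f,\de):=\sup_{t\in E}\ \inf_{\deg P<k}\ \sup_{x\in E}\ |f(x)-P(x)|\left(1+\frac{|x-t|}{r_{1/\de}(t)}\right)^{-k}.$$
The distance $d_E$ is modelled on the one introduced by Dubiner \cite{dub} for polynomials.

\begin{thm}\label{th4}
(i) Let $E$ be nondegenerate. Then $d_E$ is a metric inducing the usual topology on $E$. The estimates (\ref{direct}) and (\ref{inverse}) of Theorems \ref{th2} and \ref{th3} hold on $E$ with $\om_k^*$ replaced by $\Om_k$ and with constants depending only on $k$. For $k=1$ they also hold with $\om_1^*$ replaced by the modulus of continuity with respect to $d_E$.

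(ii) If $\Phi_\si(i)=\infty$ for some $\si$, then $A_\si(f,E)=0$ for every $f\in BC(E)$ which tends to zero at infinity.
\end{thm}

Thus, on every nondegenerate set and for $0<\al<k$, condition (\ref{rate}) is equivalent to $\Om_k(f,\de)=O(\de^\al)$. For $\al<1$ it is equivalent to the H\"older condition with respect to $d_E$. By (ii), on a degenerate set with a finite limit point no metric inducing the usual topology can give such a description.

The link between Theorems \ref{th2} and \ref{th4} is a comparison of the two distances.

\begin{thm}\label{th5}
On any Levin set, $d_E\le C\rho_E$ with an absolute constant $C$. An inequality $\rho_E\le C_1d_E$ holds if and only if $E$ is nearly uniformly perfect, and then $C_1$ depends only on $c$.
\end{thm}

For polynomials on compact sets, upper estimates of the Dubiner distance similar to the first assertion were obtained by Pinasco and Venuti \cite{pv}.

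We write $a\ole b$ if $a\le Cb$, and $a\asymp b$ if $a\ole b\ole a$. Unless stated otherwise, the constants depend at most on $k$, $\al$, and the constants in the hypothesis being used. We set
$$D(z,r):=\{\z:\,|\z-z|<r\},\quad I(x,r):=[x-r,x+r],\quad g^*(z):=\ov{g(\ov z)}.$$
For standard potential theory we refer to \cite{ran}.

Section 2 contains two lemmas on subharmonic functions. In Section 3 we study $\Phi_\si$ and $r_\si$, and in Section 4 the Levin mapping. In Section 5 we construct entire functions which are bounded on $E$ and large at a given point. The theorems are proved in Sections 6--8.

\section{Auxiliary Results about Subharmonic Functions}

A nonnegative harmonic function $H$ in $\He$ has the representation
$$\frac{H(x+iy)}y=a+\int\frac{d\nu(s)}{(s-x)^2+y^2},\qquad a\ge0,\ \nu\ge0 .$$
Hence $H(x+iy)/y$ is nonincreasing in $y$ and tends to $a$ as $y\to\infty$, uniformly for $|x|\le y$. Moreover,
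\begin{equation}\label{har}
H(t+iR)\le3\frac RrH(x+ir)\quad(0<r\le R,\ |t-x|\le R).
\end{equation}

\begin{lem}\label{lcar}
Let $H$ be as above, and let $w$ be subharmonic in $\C$ with $w(z)\le H(z)$ and $w(\ov z)\le H(z)$ for $z\in\He$. Then
$$w(z)\ole\left(1+\frac{|z-x|}r\right)H(x+ir)\quad(z\in\C,\ x\in\R,\ r>0).$$
\end{lem}

\begin{proof}
Let $R:=r+|z-x|$. For $0<y<2R$, the value $H(x+3iR)$ is at least the Poisson integral of $H$ over the line $\Im\z=y$. Therefore
$$\int_{I(x,2R)}H(t+iy)\,dt\le13\pi R\,H(x+3iR).$$
Since $D(z,R)\subset D(x,2R)$, the area mean of $w$ over $D(z,R)$ is at most $52H(x+3iR)\le156(R/r)H(x+ir)$.
\end{proof}

Next we record a well-known form of the Phragm\'en--Lindel\"of principle (cf. \cite{lev89}, \cite[VIII.A]{koo}).

\begin{lem}\label{lpl}
Let $F\subset\R$ be closed and nonempty, and let $V(z)\ge|\Im z|$ be harmonic in $\C\setminus F$. Let $w$ be subharmonic in $\C$ with $w\le0$ on $F$ and $w(z)\le O(1+|z|)$. Suppose that $\limsup w(z)/|z|\le1$ as $z\to\infty$ with $|\Re z|\le|\Im z|$. Then $w\le V$ in $\C\setminus F$.
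\end{lem}

\begin{proof}
For $\ve>0$ the function $u:=\max\{w-(1+\ve)V,0\}$, extended by zero to $F$, is subharmonic in $\C$ and grows at most linearly. It is bounded in two small angles around the imaginary axis. The two remaining angles have opening less than $\pi$, so $u$ is bounded there too. Hence $u$ is constant, and so $u=0$.
\end{proof}

\section{The Extremal Function $\Phi_\si$}

Clearly $\Phi_\si$ is symmetric about $\R$, equals $1$ on $E$, is nondecreasing in $\si$, and
$$\Phi_\si(z)\ge e^{\si|\Im z|},\qquad \Phi_{n\si}\ge\Phi_\si^n\quad(n\in\N).$$
The Cartwright class consists of the entire functions $g$ of exponential type with $\int_\R\log^+|g(t)|(1+t^2)^{-1}dt<\infty$. We use the following facts about it (see \cite[Lecture 16]{lev96}). The class is invariant under complex translations. If $g\not\equiv0$ belongs to it and $\tau_\pm:=\limsup_{y\to+\infty}y^{-1}\log|g(\pm iy)|$, then $\tau_++\tau_-\ge0$, the type of $g$ is $\max\{\tau_+,\tau_-\}$, and
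\begin{equation}\label{nev}
\log|g(z)|=\tau_+\Im z+{\cal P}[\log|g|](z)+\log|b(z)|\quad(z\in\He).
\end{equation}
Here ${\cal P}$ is the Poisson integral and $b$ is the Blaschke product over the zeros of $g$ in $\He$.

The next lemma adapts a classical argument from the theory of weighted approximation (cf. \cite[Chapter VI]{koo}).

\begin{lem}\label{lcomp}
If $\Phi_\si(\z)<\infty$ for one $\z\in\He$, then $B_\si$ lies in the Cartwright class and is compact with respect to locally uniform convergence in $\C$. In particular, $\Phi_\si$ is finite and continuous in $\C$.
\end{lem}

\begin{proof}
By the Hahn--Banach theorem there is a bounded linear functional $\Lambda$ on $BC(E)$ with $\Lambda(g)=g(\z)$ for $g\in B_\si$. For $z\in\He$ let $e_z(t):=(t-\z)/(t-z)$ and $\psi(z):=\Lambda(e_z)$. Then $\psi$ is analytic, $\psi(\z)=1$, and $\psi(z)/(z+i)$ is bounded for $\Im z>1/2$.

If $g\in B_\si$, then $(g-g(z))e_z$ belongs to $E_\si$, is bounded on $E$, and vanishes at $\z$. Hence $g(z)\psi(z)=\Lambda(ge_z)$, which gives
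$$\Phi_\si(z)|\psi(z)|\le\|\Lambda\|\left(1+\frac{|z-\z|}{\Im z}\right).$$
It follows that $W(t):=\log\Phi_\si(t+i)$ is integrable with respect to $dt/(1+t^2)$. Thus $B_\si$ lies in the Cartwright class, and by (\ref{nev}), for $g\in B_\si$ and $z\in\He$,
$$\max\{\log|g(z+i)|,\log|g(\ov z+i)|\}\le\si\Im z+{\cal P}[W](z).$$
By Lemma \ref{lcar}, $\log|g(z)|\le O(1+|z|)$ uniformly in $g\in B_\si$, so $B_\si$ is a normal family. A limit function satisfies the same inequalities. Therefore it belongs to the Cartwright class and has type at most $\si$.
\end{proof}

In the rest of this section $E$ is nondegenerate. The following Harnack-type inequality is our main tool. Its proof uses the reflection of zeros familiar from Akhiezer's factorization theorem.

\begin{lem}\label{lkey}
For $z\in\C$, $x\in\R$, and $r,\si>0$,
$$\log\Phi_\si(z)\ole\left(1+\frac{|z-x|}r\right)\log\big(2\Phi_\si(x+ir)\big).$$
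\end{lem}

\begin{proof}
Every element of $B_\si$ has the form $g_1+ig_2$ with $g_l=g_l^*\in B_\si$. So it suffices to estimate $\log|g(z)|$ for $g=g^*\in B_\si$. Let $\tau$ be the type of $g$ and let
$$H(\z):=\tau\Im\z+{\cal P}[\log|g+i|](\z).$$
Since $|g+i|\ge\max\{1,|g|\}$ on $\R$, we have $H\ge0$ and $\log|g(\ov\z)|=\log|g(\z)|\le H(\z)$ in $\He$.

For the function $g+i$ we have $\tau_+=\tau$. By (\ref{nev}), $H=\lim\log|(g+i)/b_n|$, where $b_n$ are the finite partial Blaschke products over the zeros of $g+i$ in $\He$. Each $(g+i)/b_n$ belongs to $E_\si$ and is bounded by $\sqrt2$ on $E$. Hence $H\le\log(2\Phi_\si)$, and Lemma \ref{lcar} completes the proof.
\end{proof}

The function $r_\si$ is positive, finite, and $1$-Lipschitz on $E$, and it is nonincreasing in $\si$. For $x\in E$ we have $\Phi_\si\le2$ in $\ov{D(x,r_\si(x))}$, and some $g\in B_\si$ has modulus $2$ at a boundary point of this disk. The Schwarz lemma for $g-g(x)$ gives
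\begin{equation}\label{sch}
\frac R{r_\si(x)}\le1+\max_{|z-x|=R}\Phi_\si(z)\quad(R>0).
\end{equation}

\begin{lem}\label{lscale}
There is an absolute constant $n_0\in\N$ such that for $x,t\in E$ and $0<\tau\le\si$,
\begin{gather}
\Phi_{n_0\tau}(t+ir_\tau(t))\ge2,\label{s1}\\
\si r_\si(t)\ole\tau r_\tau(t),\label{s2}\\
\log\left(1+\frac{|x-t|}{r_\tau(x)}\right)\ole1+\frac{|x-t|}{r_\tau(t)},\label{s3}\\
|x-t|\le d_E(x,t)\ole\frac1\si\left(1+\frac{|x-t|}{r_\si(t)}\right).\label{s4}
\end{gather}
Moreover, if $g\in B_\tau$ and $P$ is its Taylor polynomial of order $k-1$ at $t$, then
\begin{equation}\label{s5}
|g(x)-P(x)|\le(2k+2)\left(\frac{|x-t|}{r_\tau(t)}\right)^k.
\end{equation}
\end{lem}

\begin{proof}
Choose $z$ with $|z-t|=r_\tau(t)$ and $\Phi_\tau(z)=2$. Since $\Phi_{n\tau}(z)\ge2^n$, Lemma \ref{lkey} yields
$$n\ole\left(1+\frac{r_\tau(t)}r\right)\log\big(2\Phi_{n\tau}(t+ir)\big)\quad(n\in\N,\ r>0).$$
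The choice $r=r_\tau(t)$ gives (\ref{s1}). The choice $n=\lfloor\si/\tau\rfloor$, $r=r_\si(t)$ gives (\ref{s2}), because then $\Phi_{n\tau}(t+ir)\le2$. To get (\ref{s3}), use (\ref{sch}) for the type $\tau$ with $R=|x-t|$, and estimate its right-hand side by Lemma \ref{lkey} with the base point $t+ir_\tau(t)$.

The $l$-th Taylor coefficient of $g$ at $t$ has modulus at most $2r_\tau(t)^{-l}$. This gives (\ref{s5}) directly if $|x-t|\ge r_\tau(t)$, and by the Schwarz lemma otherwise.

Finally, let $g\in B_s$. For $s\le\si$ the quotient $|g(x)-g(t)|/s$ is estimated by (\ref{s5}) with $k=1$ and (\ref{s2}). For $s>\si$ it is at most $2/\si$. This proves the upper bound in (\ref{s4}). The lower bound follows by taking $g(z)=e^{isz}$ and $s\to0$.
\end{proof}

\begin{lem}\label{lnet}
For every $\tau>0$ there are points $t_j\in E$ such that the functions $w_j(x):=(1+|x-t_j|/r_\tau(t_j))^{-1}$ satisfy
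$$\sup_jw_j(x)\ge\frac12,\qquad\sum_jw_j(x)^3\ole1\qquad(x\in E).$$
\end{lem}

\begin{proof}
Write $r=r_\tau$ and $r_j=r(t_j)$. Take a maximal set $\{t_j\}\subset E$ for which the intervals $I_j:=I(t_j,r_j/4)$ are disjoint. For $x\in E$ there is $j$ with
$$4|x-t_j|\le r(x)+r_j\le2r_j+|x-t_j|,$$
and then $w_j(x)\ge1/2$.

Fix $x\in E$ and $\la\ge1$, and consider the indices with $w_j(x)\ge1/\la$. By the Lipschitz property and (\ref{s3}), the numbers $R_j:=r_j+|x-t_j|$ satisfy
$$r(x)\le R_j\le r(x)+2|x-t_j|\le2e^{C\la}r(x).$$
So they lie in $O(\la)$ ranges of the form $[R,2R)$. If $R\le R_j<2R$, then $I_j\subset I(x,2R)$ and $|I_j|\ge R/(2\la)$. Hence each range accounts for at most $8\la$ indices. Altogether there are $O(\la^2)$ indices, and summation over $\la=2^n$ proves the second inequality.
\end{proof}

\section{The Levin Conformal Mapping}

For a closed nonpolar set $F\subset\R$, let $G_F(z,w)$ be the Green function of its complement, extended by zero to $F$. For compact $F$ the complement is taken in $\ov\C$, and $\la_F$ denotes the equilibrium measure. Thus, for $z\notin F$,
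\begin{equation}\label{green}
G_F(z,\infty)=\int\log|z-s|\,d\la_F(s)-\log\kap F .
\end{equation}
The following fact is known (cf. \cite{lev89}, \cite{ben}); we include a short proof.

\begin{lem}\label{ldense}
A regular relatively dense set is a Levin set, and $M(z)\le|\Im z|+C$, where $C$ depends only on $L$ from (\ref{dense}).
\end{lem}

\begin{proof}
For $T>3L$ let $w_T$ be the bounded solution of the Dirichlet problem in $\{|\Im z|<T\}\setminus E$ with boundary values $|\Im z|$, and let $s:=\sup_\R w_T$. The maximum principle shows that $|\Im z|\le w_T(z)\le|\Im z|+s$ and that $w_T$ increases with $T$.

Let $x\in\R\setminus E$, $F:=E\cap[x,x+L]$, and $\gamma:=\kap F$. By (\ref{green}), $G_F(x,\infty)\le\log(L/\gamma)$, while $G_F(z,\infty)\ge\log(2L/\gamma)$ for $|z-x|=3L$. The maximum principle in $D(x,3L)\setminus F$ gives
$$w_T(x)\le(s+3L)\frac{\log(L/\gamma)}{\log(2L/\gamma)}\le(s+3L)\frac{\log L^2}{\log(2L^2)}.$$
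Hence $s\le C(L)$. The function $M:=\lim_{T\to\infty}w_T$ has the required properties; it vanishes continuously on $E$ by regularity.
\end{proof}

From here to the end of Section 6, $E$ is a Levin set. It is regular, since $M$ is a barrier, and so it has no isolated points. Each gap is bounded, since a positive harmonic function in the plane slit along a real ray is $O(\sqrt y)$ at the points $iy$, $y\to\infty$.

The function $M$ is subharmonic in $\C$ and $M(z)\ge|\Im z|$. Set $m(x,r):=M(x+ir)$. By Lemmas \ref{lpl} and \ref{lcar},
\begin{equation}\label{bw}
\log\Phi_\si(z)\le\si M(z)\ole\si\left(1+\frac{|z-x|}r\right)m(x,r)\quad(z\in\C,\ x\in\R,\ r>0).
\end{equation}
The Riesz measure $\mu:=\Delta M/(2\pi)$ is carried by $E$ and has no atoms. Hadamard's representation of $M$ and the symmetry give
\begin{equation}\label{had}
m(x,r)=M(x)+\frac12\int\log\left(1+\frac{r^2}{(t-x)^2}\right)d\mu(t)\quad(x\in\R).
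\end{equation}
Thus $m(x,r)$ is increasing in $r$ and convex in $\log r$. Together with (\ref{har}), this shows that
$$m(t,R)\asymp m(x,r)\quad\mbox{if }R\asymp r\mbox{ and }|t-x|\ole r .$$
We use this fact without further mention. It also follows from (\ref{had}) that for $0<\ve<1$,
\begin{equation}\label{mass}
\int\min\left\{1,\frac{r^2}{(t-x)^2}\right\}d\mu(t)\le3m(x,r),\qquad \mu(I(x,\ve r))\le\frac{m(x,r)}{\log(1/\ve)} .
\end{equation}

\begin{lem}\label{lrho}
For distinct $x,y\in E$ we have $\rho_E(x,y)\asymp m(x,|x-y|)$, with absolute constants.
\end{lem}

\begin{proof}
Let $I$ be the segment with endpoints $x$ and $y$, and let $R:=|I|$. By (\ref{had}) and the Cauchy--Riemann equations, the increment of $\Re\phi$ over a real interval is $\pi$ times its $\mu$-measure. Hence
$$\rho_E(x,y)\asymp\mu(I)+\max_IM,$$
and the upper bound follows from (\ref{had}) and (\ref{mass}).

Let $t$ be in the middle third of $I$. For $s\notin I$ the number $u=R^2/(s-t)^2$ is at most $9$, so $\log(1+u/64)\le\frac1{16}\log(1+u)$. Therefore
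$$\frac{m(t,R)}8\le m\left(t,\frac R8\right)\le M(t)+\frac{m(t,R)}{16}+\frac12\int_I\log\left(1+\frac{R^2}{(s-t)^2}\right)d\mu(s).$$
Averaging over $t$ we obtain $m(x,R)\ole\max_IM+\mu(I)$.
\end{proof}

\begin{lem}\label{ltaylor}
Let $g\in B_\tau$, $t\in E$, and $0<\de\le1/\tau$. If $P$ is the Taylor polynomial of $g$ of order $k-1$ at $t$, then $|g(x)-P(x)|\ole(\tau\de)^k$ for all $x\in E$ with $\rho_E(x,t)\le\de$.
\end{lem}

\begin{proof}
Let $R:=|x-t|>0$. By Lemma \ref{lrho}, $m(t,R)\ole\de$. By (\ref{bw}), $|g|\ole1$ in $D(t,2R/(\tau\de))$. It remains to apply Cauchy's estimates.
\end{proof}

The next statement is a version of a lemma of Benedicks \cite{ben}.

\begin{lem}\label{lben}
Let $x\in\R$, and let $w\le1$ be subharmonic in $D(x,R)$ with $w\le0$ on $E\cap D(x,R)$. Then
$$w(x+iy)\le\frac{6M(x+iy)}{m(x,R)}\quad(0\le y<R).$$
\end{lem}

\begin{proof}
The function
$$h(z):=\Re\frac{(z-x)^2}{R^2}+\frac{6M(z)}{m(x,R)}$$
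is harmonic off $E$ and nonnegative on $E$. On the circle $|z-x|=R$ its first term is at least $1-2|\Im z|/R$, and by (\ref{har}) its second term is at least $2|\Im z|/R$. Hence $w\le h$ in the disk. At $z=x+iy$ the first term is nonpositive.
\end{proof}

\section{Auxiliary Entire Functions}

We need an inequality opposite to (\ref{bw}). To get it we follow the proof of the Totik--Widom bound by Christiansen, Simon, and Zinchenko \cite{csz}. As in \cite{and17}, we first fill in the gaps with short slits.

Let $X\subset\R$ be a finite union of nondegenerate segments. Let $T$ be its Chebyshev polynomial of degree $n$, normalized by $\|T\|_X=1$, and let $Y:=T^{-1}([-1,1])$. According to \cite[(1.3), Theorems 2.2 and 2.4]{csz}, the set $Y\supset X$ lies in the convex hull of $X$, and
\begin{equation}\label{csz}
nG_Y(z,\infty)=\log\left|T(z)+\sqrt{T(z)^2-1}\right|,\qquad \la_Y(J)\le\frac1n
\end{equation}
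for every bounded gap $J$ of $X$. For any regular compact set $Z$ with $X\subset Z\subset\R$, the Riesz decomposition gives
\begin{equation}\label{riesz}
G_X(z,\infty)=G_Z(z,\infty)+\int_{Z\setminus X}G_X(z,t)\,d\la_Z(t).
\end{equation}

\begin{lem}\label{ltw}
For $\z\in\He$ and $\de,\si>0$,
$$\log(1+2\Phi_\si(\z))\ge\si(M(\z)-\de)-W(\z,\de),$$
where
$$W(\z,\de):=\sum_{j:\,v_j>\de}\ \sup_{t\in J_j}G_E(t,\z).$$
\end{lem}

\begin{proof}
We may assume that $W(\z,\de)<\infty$. Let $S$ be a finite set of indices $j$ with $v_j>\de$, and let
$$F:=\R\setminus\bigcup_{j\in S}J_j,\qquad V_S(z):=|\Im z|+\frac1\pi\int_{\R\setminus F}G_F(z,t)\,dt .$$
The function $V_S$ is harmonic in $\C\setminus F$. We claim that
\begin{equation}\label{fin}
\log(1+2\Phi_\si(\z))\ge\si V_S(\z)-W(\z,\de).
\end{equation}
This is clear if $S=\emptyset$. Otherwise take $n$ large, put $a:=n/\si$ and $X:=F\cap[-a,a]$, and let $T=T_n$ be as above. By (\ref{csz}) and (\ref{riesz}) with $Z=Y$,
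\begin{equation}\label{pol}
\log(1+2|T_n(\z)|)\ge nG_Y(\z,\infty)\ge nG_X(\z,\infty)-\sum_{j\in S}\sup_{t\in J_j}G_X(t,\z).
\end{equation}
By (\ref{riesz}) with $Z=[-a,a]$,
$$nG_X(z,\infty)=nG_{[-a,a]}(z,\infty)+\frac n\pi\int_{\R\setminus F}\frac{G_X(z,t)\,dt}{\sqrt{a^2-t^2}} .$$
The first term on the right is at most $\si|z|$ and tends to $\si|\Im z|$. The second is bounded uniformly in $z$ and $n$, because $G_X$ decreases as $n$ grows. By the Bernstein--Walsh inequality $|T_n|\le\exp(nG_X(\cdot,\infty))$, a subsequence of $\{T_n\}$ converges to a function in $B_\si$.

Since $G_X\ge G_F$, we also have $\liminf nG_X(\z,\infty)\ge\si V_S(\z)$. The difference $G_X(\cdot,\z)-G_F(\cdot,\z)$ is bounded by a fixed multiple of the harmonic measure of $F\setminus[-a,a]$ in $\C\setminus F$. So it tends to zero uniformly on $\R\setminus F$. As $G_F\le G_E$, inequality (\ref{pol}) yields (\ref{fin}) in the limit.

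Now let $S$ exhaust $\{j:\,v_j>\de\}$. The functions $V_S$ increase, and by (\ref{fin}) they are bounded at $\z$. Their limit $V\ge|\Im z|$ is therefore harmonic outside the set $\R\setminus\bigcup_{v_j>\de}J_j$, on which $M\le\de$. Lemma \ref{lpl} gives $M(\z)-\de\le V(\z)$, and the assertion follows from (\ref{fin}).
\end{proof}

\section{Proof of Theorem \ref{th5}}

Let $g\in B_\tau$ and $\de=\rho_E(x,t)$. The estimate $|g(x)-g(t)|\ole\tau\de$ is trivial if $\tau\de>1$, and otherwise it is Lemma \ref{ltaylor} with $k=1$. Hence $d_E\ole\rho_E$.

Call a pair $(x,R)$ {\em attained} if $x\in E$ and $R=|x-y|>0$ for some $y\in E$. We prove that the following conditions are equivalent, with constants depending only on each other.
\begin{itemize}
\item[(a)] $E$ is nearly uniformly perfect.
\item[(b)] There is $K\ge2$ such that $\kap(E\cap I(x,KR))\ge R/K$ for all attained pairs.
\item[(c)] $\rho_E\ole d_E$.
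\item[(d)] There is $K\ge2$ such that $m(x,KR)\ge2m(x,R)$ for all attained pairs.
\end{itemize}
The implication (a)$\Rightarrow$(b) follows from (\ref{pomm}). For the others we need three lemmas.

\begin{lem}\label{lgrow}
Let $(x,R)$ be attained. If (b) holds, then for some constant $c_1>0$,
\begin{equation}\label{grow}
m(x,\la R)\ge(1+c_1\log\la)\,m(x,R)\quad(\la\ge1),
\end{equation}
and in particular (d) holds. If (d) holds, then for some constant $K_1\ge1$,
\begin{equation}\label{low}
\mu(I(x,K_1R))\oge m(x,R).
\end{equation}
\end{lem}

\begin{proof}
Assume (b) and let $F:=E\cap I(x,KR)$. For $t\in\R$,
$$\int\log\left(1+\frac{R^2}{(t-s)^2}\right)d\la_F(s)\ole\frac{R^2}{R^2+(t-x)^2}.$$
This is obvious for $|t-x|\ge2KR$. For other $t$ it follows from Frostman's inequality $\int\log|t-s|\,d\la_F(s)\ge\log\kap F$. Integrating with respect to $\mu$ and using (\ref{had}), we get
$$m(x,R)\asymp\int m(s,R)\,d\la_F(s)\ole\int\frac{R^2\,d\mu(t)}{R^2+(t-x)^2}=R\,\frac{\partial m}{\partial r}(x,R).$$
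Now (\ref{grow}) follows from convexity in $\log r$.

Assume (d) and let $K_1:=3K^2$. By (\ref{had}),
$$m(x,R)\le m(x,KR)-m(x,R)\le\mu(I(x,K_1R))\log K+\int_{|t-x|>K_1R}\frac{K^2R^2\,d\mu(t)}{2(t-x)^2}.$$
By (\ref{mass}), the last integral is at most $\frac32K^2K_1^{-2}m(x,K_1R)\le\frac12m(x,R)$.
\end{proof}

\begin{lem}\label{lcount}
Assume (b). For $x\in\R$ and $R,\de>0$ let $S$ be the set of indices $j$ with $J_j\subset I(x,R)$ and $v_j>\de$. Then
$$\#S\ole\frac{m(x,R)}\de,\qquad \sum_{j\in S}v_j\ole m(x,R)\log\left(2+\frac{m(x,R)}\de\right).$$
\end{lem}

\begin{proof}
Fix $s>0$ and consider the gaps $J_j\subset I(x,R)$ with $s<v_j\le2s$. The pairs $(a_j,|J_j|)$ are attained, and by Lemma \ref{lrho}, $m(a_j,|J_j|)\asymp\rho_E(a_j,b_j)=v_j\asymp s$. By (\ref{low}), the intervals $\tilde J_j:=I(a_j,K_1|J_j|)\subset I(x,3K_1R)$ satisfy $\mu(\tilde J_j)\oge s$.

If $\tilde J_l$ meets $\tilde J_j$ and $|J_l|\le|J_j|$, then
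$$m(a_l,|J_j|)\asymp m(a_j,|J_j|)\asymp s\asymp m(a_l,|J_l|),$$
so $|J_j|\ole|J_l|$ by (\ref{grow}). Since the gaps are disjoint, the intervals $\tilde J_j$ have bounded overlap. By (\ref{mass}), their number is at most $Cm(x,R)/s$. In particular, there are none if $s>Cm(x,R)$. It remains to sum over $s=2^n\de$, $n\ge0$.
\end{proof}

\begin{lem}\label{lwid}
Assume (b). If $(x,R)$ is attained, $\z:=x+iR$, and $\de:=M(\z)/2$, then $W(\z,\de)\ole1$.
\end{lem}

\begin{proof}
First we show that for any attained pair $(x,r)$,
\begin{equation}\label{gb}
G_E(z,w)\ole1\quad(|w-x|\le r,\ |z-w|\ge r/4).
\end{equation}
We may assume that $z,w\notin E$. Let $F:=E\cap I(x,Kr)$ and $\ell:=(K+1)r$, so that $|s-w|\le\ell$ for $s\in F$. The maximum principle and (\ref{green}) give
$$G_E(z,w)\le G_F(z,w)\le G_F(z,\infty)+\log\frac\ell{|z-w|}\le\log\frac{\ell(|z-w|+\ell)}{|z-w|\kap F}\ole1 .$$

Let $R_1$ be the least $r\ge8R$ such that $(x,r)$ is attained, and let $R_{n+1}$ be the least such $r\ge2R_n$. By (\ref{grow}), the numbers $m_n:=m(x,R_n)$ satisfy
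\begin{equation}\label{geom}
m_n\ge\de(1+c_1\log2)^{n-1}.
\end{equation}
We divide the gaps with $v_j>\de$ into groups. Group $0$ consists of those with $d(x,J_j)<8R$, and group $n\ge1$ of those with $R_n\le d(x,J_j)<2R_n$. No gap is omitted, because the endpoints of the gaps belong to $E$.

All but at most two gaps of group $0$ lie in $I(x,8R)$. By Lemma \ref{lcount} this group has a bounded number of elements. By (\ref{gb}) with $r=R$, its contribution to $W(\z,\de)$ is bounded.

Let $n\ge1$ and $|z-x|\ge R_n/2$. By (\ref{gb}), $G_E(z,\cdot)\ole1$ in $D(x,R_n/4)$. Lemma \ref{lben} yields
\begin{equation}\label{g1}
G_E(z,\z)\ole\frac\de{m_n}\quad(|z-x|\ge R_n/2).
\end{equation}
For real $t$ with $R_n\le|t-x|\le2R_n$ we apply Lemma \ref{lben} again, now to $G_E(\cdot,\z)$ in $D(t,R_n/2)$, and obtain
\begin{equation}\label{g2}
G_E(t,\z)\ole\frac{\de M(t)}{m_n^2}.
\end{equation}
At most two gaps of group $n$ are not contained in $I(x,2R_n)$, and for them we use (\ref{g1}). For the others we use (\ref{g2}) and Lemma \ref{lcount}. The contribution of group $n$ is thus at most
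$$C\frac\de{m_n}\log\left(2+\frac{m_n}\de\right).$$
By (\ref{geom}), the sum of these quantities is bounded.
\end{proof}

\noindent{\bf (b)$\Rightarrow$(c).} Let $x,y\in E$, $R:=|x-y|>0$, and let $\z,\de$ be as in Lemma \ref{lwid}. By Lemmas \ref{ltw} and \ref{lwid}, $\Phi_\si(\z)\ge10$ for some $\si\asymp1/\de$. Choose $q\in E_\si$ with $q(\z)=1$ and $\|q\|_E\le1/10$. Then
$$p(z):=R\,\frac{1-q(z)}{z-\z}$$
belongs to $E_\si$ and satisfies $\|p\|_E\le1.1$, $|p(x)|\ge0.9$, and $|p(y)|\le1.1/\sqrt2<0.8$. Hence $d_E(x,y)\oge1/\si\asymp m(x,R)\asymp\rho_E(x,y)$.

\medskip
\noindent{\bf (c)$\Rightarrow$(d).} Let $(x,R)$ be attained. By (c), Lemma \ref{lrho}, and (\ref{s4}),
$$\si m(x,R)\ole1+R/r_\si(x)\quad(\si>0).$$
So $r_\si(x)\le R$ for some $\si\asymp1/m(x,R)$. For $K>2$, (\ref{sch}) and (\ref{bw}) give
$$\log(K-1)\le\max_{|z-x|=KR}\log\Phi_\si(z)\ole\frac{m(x,KR)}{m(x,R)},$$
with a constant independent of $K$. Thus (d) holds for large $K$.

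\medskip
\noindent{\bf (d)$\Rightarrow$(a).} Let $K_1$ be as in (\ref{low}). To an attained pair $(x,R)$ we assign the interval $Q(x,R):=I(x,2K_1R)$ and the set $X:=E\cap I(x,K_1R)$. For $L>2$ consider the family of intervals
$$Q(a,|a-b|),\qquad a,b\in X,\quad R/L\le|a-b|\le R/2 .$$
They all lie in $Q(x,R)$. We claim that if $L$ is a large enough constant, then two of them are disjoint.

If not, there is a point $p\in\R$ which belongs to all of them. Let $0<\eta<1/2$ and $X':=X\setminus I(p,\eta R)$. If $a,b\in X'$ and $|a-b|\ge R/L$, then either $|a-b|>R/2$ or $2K_1|a-b|\ge|a-p|>\eta R$. In both cases $|a-b|>\eta R/(2K_1)$. Hence $X'$ is covered by $O(1/\eta)$ intervals $I(s,R/L)$ with $s\in X$. The set $X\setminus X'$ is covered by one interval $I(s,2\eta R)$ with $s\in X$. Since $m(s,R)\asymp m(x,R)$ for $s\in X$, (\ref{low}) and (\ref{mass}) imply
$$1\ole\frac{\mu(X)}{m(x,R)}\ole\frac1{\log(1/(2\eta))}+\frac1{\eta\log L}.$$
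This is false if we choose first $\eta$ small and then $L$ large. The claim is proved.

Starting from $Q(x,R)$ and applying the claim repeatedly, we obtain a Cantor construction. Each of its intervals $Q$ is centered on $E$ and contains two disjoint intervals of the next generation, with lengths between $|Q|/L$ and $|Q|/2$. The limit set $F$ lies in $E\cap Q(x,R)$. Each $Q$ contains four disjoint intervals of length at least $|Q|/L^2$, all of which meet $F$. Therefore $\diam(F\cap Q)\ge2|Q|/L^2$. In particular $\diam F\oge R$, and clearly $d(x,F)\ole R$.

Finally, let $a\in F$ and $0<r<\diam F$. The first interval $Q\ni a$ of the construction with $|Q|\le r$ satisfies $|Q|>r/L$. So it contains a point $b\in F$ with $r/L^3\le|a-b|\le r$. Thus $F$ is $L^{-3}$-uniformly perfect, which proves (a). \hfill$\Box$

\section{Proof of Theorems \ref{th3} and \ref{th4}}

We abbreviate $A_\si(f):=A_\si(f,E)$. This is a seminorm on $BC(E)$, bounded by $\|f\|_E$ and nonincreasing in $\si$. Until the last paragraph of this section $E$ is nondegenerate. By (\ref{s4}), in which $\si$ is arbitrary, $d_E$ is a metric inducing the usual topology.

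\medskip
\noindent{\bf The direct estimates.} Let $\Om_k(f,\de)\le\om(\de)$ for all $\de>0$. We first approximate $f$ by quotients of entire functions and then remove the denominators.

Fix $\tau>0$, take $t_j$ and $w_j$ from Lemma \ref{lnet}, and let $r_j:=r_\tau(t_j)$ and $\z_j:=t_j+ir_j$. By (\ref{s1}) there are $q_j\in E_{n_0\tau}$ with $q_j(\z_j)=1$ and $\|q_j\|_E\le1/2$. The entire functions
$$p_j(z):=r_j\frac{1-q_j(z)}{z-\z_j}$$
satisfy $w_j/2\le|p_j|\le3w_j$ on $E$. Hence $\psi_j:=(p_jp_j^*)^{k+1}$ belongs to $E_{N\tau}$, where $N:=(2k+2)n_0$, and $\psi_j\asymp w_j^{2k+2}$ on $E$.

Choose polynomials $P_j$ with $|f-P_j|\le2\om(1/\tau)w_j^{-k}$ on $E$. Since $k+2\ge3$, Lemma \ref{lnet} shows that on $E$,
$$\sum_j\psi_j\asymp1,\qquad\sum_j|f-P_j|\psi_j\ole\om(1/\tau).$$
In particular, the partial sums of $\sum\psi_j$ and $\sum P_j\psi_j$ are uniformly bounded on $E$. By Lemma \ref{lcomp}, both series coincide on $E$ with functions from $E_{N\tau}$. Dividing by a constant, we obtain $U_\tau,V_\tau\in E_{N\tau}$ and $\theta=\theta(k)\in(0,1)$ such that $f_\tau:=U_\tau/V_\tau$ satisfies
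\begin{equation}\label{quot}
\theta\le V_\tau\le1\ \mbox{ on }E,\qquad\|f-f_\tau\|_E\ole\om(1/\tau).
\end{equation}

Let $\kappa:=1-\theta^2$. Suppose that $U,V\in E_s$, that $U$ is bounded on $E$, and that $\theta^2\le V\le1$ on $E$. Then the approximant $U\sum_{l<n}(1-V)^l\in E_{ns}$ shows that
\begin{equation}\label{neu}
A_{ns}(U/V)\le\kappa^n\|U/V\|_E\quad(n\in\N).
\end{equation}
Given $\si>0$, put $\tau_l:=2^{-l}\si/(2N)$ and write
$$f=(f-f_{\tau_0})+\sum_{l=0}^{n-1}(f_{\tau_l}-f_{\tau_{l+1}})+f_{\tau_n}.$$
Both $f_{\tau_l}$ and $f_{\tau_l}-f_{\tau_{l+1}}$ are quotients of the above kind, with $s=2N\tau_l=2^{-l}\si$. By (\ref{quot}) and (\ref{neu}),
$$A_\si(f)\ole\om(1/\si)\left(1+\sum_{l=0}^n2^{lk}\kappa^{2^l}\right)+\kappa^{2^n}\|f\|_E .$$
Letting $n\to\infty$ we obtain (\ref{direct}).

If $k=1$ and the modulus of continuity of $f$ with respect to $d_E$ is at most $\om$, then (\ref{s4}) and the choice $P=f(t)$ give $\Om_1(f,\de)\ole\om(\de)$. So (\ref{direct}) holds in this case as well.

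\medskip
\noindent{\bf The inverse estimates.} We use Bernstein's telescoping argument. Fix $\de>0$. Let $\nu(f)$ be $\Om_k(f,\de)$, or the $d_E$-modulus of continuity at $\de$ (with $k=1$), or $\om_k^*(f,\de)$ if $E$ is a Levin set. In each case $\nu$ is a seminorm, $\nu(f)\le2\|f\|_E$, and
$$\nu(g)\ole(\tau\de)^k\quad(g\in B_\tau,\ \tau\le1/\de).$$
This follows from (\ref{s5}) and (\ref{s2}) in the first case, from the definition of $d_E$ in the second, and from Lemma \ref{ltaylor} in the third.

Let $\tau_l:=2^{-l}/\de$, and let $g_l\in E_{\tau_l}$ be a best approximation to $f$, which exists by Lemma \ref{lcomp}. We have $\|g_l-g_{l+1}\|_E\le2A_{\tau_{l+1}}(f)$ and $\nu(g_l)\ole2^{-lk}\|f\|_E\to0$. Hence
$$\nu(f)\le\nu(f-g_0)+\sum_{l\ge0}\nu(g_l-g_{l+1})\ole\sum_{l\ge0}2^{-lk}A_{\tau_l}(f)\ole\de^k\int_0^{1/\de}\si^{k-1}A_\si(f)\,d\si .$$
This proves Theorem \ref{th3} and completes the proof of Theorem \ref{th4}(i).

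\medskip
\noindent{\bf The degenerate case.} Let $\Phi_\si(i)=\infty$. By Lemma \ref{lcomp} and the symmetry, $\Phi_\si(\z)=\infty$ for all $\z\notin\R$. If $g\in B_\si$ and $g(\z)\ne0$, then the function $(1-g(z)/g(\z))/(z-\z)$ belongs to $E_\si$. On $E$ it differs from $1/(z-\z)$ by at most $1/|g(\z)\Im\z|$. Hence $A_\si$ vanishes on all fractions $1/(z-\z)$, $\z\notin\R$. Their span is dense in the space of continuous functions on $E$ which tend to zero at infinity, and (ii) follows. \hfill$\Box$

\section{Proof of Theorems \ref{th1} and \ref{th2}}

\noindent{\bf Sufficiency in Theorem \ref{th2}.} By Theorem \ref{th4} it is enough to show that $\Om_k(f,\de)\ole\om(\de)$. Fix $t\in E$ and $\de>0$, and let $r:=r_{1/\de}(t)$ and $X_n:=E\cap I(t,2^nr)$ for $n\ge0$. Since ${\cal U}_k\subset{\cal U}_1$, Theorem \ref{th5} and (\ref{s4}) give $\rho_E(x,t)\ole2^n\de$ for $x\in X_n$. So there are polynomials $P_n$ of degree less than $k$ with
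$$|f-P_n|\ole2^{nk}\om(\de)\quad\mbox{on }X_n .$$
The set $X_n$ contains $k$ points whose mutual distances are $\oge2^nr$. This is trivial for $k=1$ and follows from uniform perfectness for $k\ge2$. By the Lagrange formula with these nodes, for $x\in X_l$ and $n<l$,
$$|P_{n+1}(x)-P_n(x)|\ole2^{nk}\,2^{(l-n)(k-1)}\om(\de).$$
Summing over $n$ we get $|f-P_0|\ole2^{lk}\om(\de)$ on $X_l$ for every $l\ge0$. This is the required estimate.

\medskip
\noindent{\bf Necessity in Theorem \ref{th2}.} Suppose that
\begin{equation}\label{hyp}
A_\si(f)\ole\si^{-\al}\quad(\si>0)
\end{equation}
for all $f\in BC(E)$ with $\om_k^*(f,s)\le s^\al$, $s>0$. Suppose that such a function satisfies
\begin{equation}\label{test}
f(x)=0,\qquad f(y)=\|f\|_E=\de^\al
\end{equation}
for some $x,y\in E$ and $\de>0$. By (\ref{hyp}) there are $\si\asymp1/\de$ and $g\in E_\si$ with $\|f-g\|_E\le\de^\al/4$. After normalization we obtain
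\begin{equation}\label{sep}
h\in B_\si,\qquad|h(x)-h(y)|\ge2/5 .
\end{equation}

Let $k=1$. For distinct $x,y\in E$ put $\de:=\rho_E(x,y)$ and $f(t):=\min\{\rho_E(x,t),\de\}^\al$. Since $\rho_E$ is a metric and $\al\le1$, we have $\om_1^*(f,s)\le s^\al$, and (\ref{test}) holds. By (\ref{sep}), $d_E(x,y)\oge\de=\rho_E(x,y)$. Theorem \ref{th5} shows that $E\in{\cal U}_1$.

Let $k\ge2$. Suppose that $x\in E$, $r>0$, $0<\ve\le1/2$, and that $E$ has no point $t$ with $\ve r\le|t-x|\le r$. We must show that $\ve\oge1$. Let $X:=E\cap I(x,\ve r)$, and let $y$ be a point of $X$ farthest from $x$. Then $y\ne x$, because $x$ is not isolated. By Lemma \ref{lrho} there is $\de\asymp m(x,r)$ such that $\rho_E(a,b)>\de$ for all $a\in X$ and $b\in E\setminus X$. Set
$$f(t):=\de^\al\,\frac{t-x}{y-x}\quad(t\in X),\qquad f(t):=0\quad(t\in E\setminus X).$$
Then (\ref{test}) holds. On each $\rho_E$-ball of radius $s\le\de$ the function $f$ is a polynomial of degree at most $1$, so $\om_k^*(f,s)=0$. For $s>\de$ we have $\om_k^*(f,s)\le\|f\|_E\le s^\al$. Let $h$ be as in (\ref{sep}). By (\ref{bw}), $|h|\ole1$ in $D(x,r)$, and the Schwarz lemma gives
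$$\frac25\le|h(x)-h(y)|\ole\frac{|x-y|}r\le\ve .$$
Hence $E\in{\cal U}_k$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{th1}.} By Lemma \ref{ldense}, $E$ is a Levin set and $m(x,r)\le r+C$. By Theorem \ref{th3}, (\ref{rate}) always implies (\ref{smooth}). Since $\om_k^*(f,s)\le\|f\|_E$, condition (\ref{smooth}) means that the norm
$$\|f\|_*:=\|f\|_E+\sup_{s>0}s^{-\al}\om_k^*(f,s)$$
is finite. If $E\in{\cal U}_k$, this implies (\ref{rate}) by Theorem \ref{th2}.

Conversely, assume that (\ref{smooth}) implies (\ref{rate}). From now on constants may depend on $E$. The functions with $\|f\|_*<\infty$ form a Banach space, on which the continuous seminorms $\si^\al A_\si$, $\si>0$, are pointwise bounded. By the uniform boundedness principle,
$$A_\si(f)\ole\si^{-\al}\|f\|_*\quad(\si>0).$$
Therefore (\ref{hyp}) holds for the test functions of the preceding proof, as long as $\de\ole1$.

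Let $k=1$. If $|x-y|\le1$, then $\de=\rho_E(x,y)\ole1$, and we obtain $\rho_E(x,y)\ole d_E(x,y)$ as before. If $|x-y|>1$, then $\rho_E(x,y)\ole|x-y|\le d_E(x,y)$ by Lemma \ref{lrho} and (\ref{s4}). By Theorem \ref{th5}, $E\in{\cal U}_1$.

Let $k\ge2$. In the preceding proof the segment $[x+r/2,x+r]$ does not meet $E$, so $r\le2L$ by (\ref{dense}). Hence $\de\asymp m(x,r)\ole1$, the argument applies without change, and $E\in{\cal U}_k$. \hfill$\Box$

\end{document}
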